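\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Eliminating Higher Truncations through Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\isNull}{\mathsf{isNull}}
\newcommand{\Null}{\mathsf{N}}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\bproj}[1]{\lvert #1\rvert}
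\newcommand{\ct}{\cdot}

\begin{document}

\begin{abstract}
In homotopy type theory, a function from $A$ to an $(n+1)$-type factors through the truncation $\trunc n A$ precisely when it is null on all $(n+1)$-st loop spaces, and the factorisation is then unique.
Capriotti, Kraus and Vezzosi proved this once by gluing along $n$-connected components and once with a purpose-built higher inductive type.
We give a short proof which needs neither.
The identity types of the $n$-image of a function are the $(n-1)$-images of its actions on paths.
By induction, the hypothesis therefore makes the $n$-image an $n$-type, and ordinary truncation recursion applies.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-truncation $\trunc n A$ of homotopy type theory~\cite{HoTTbook} is the universal $n$-type that receives a map from $A$.
Its recursion principle turns a function $f : A \to B$ into a function $\trunc n A \to B$ whenever $B$ is an $n$-type.
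For other codomains, something has to be asked of $f$.
Capriotti, Kraus and Vezzosi~\cite{CKV} found the exact condition for an $(n+1)$-type $B$: the function has to send every $(n+1)$-dimensional loop to the trivial one.

They give two proofs (see also~\cite{thesis}).
The first treats $n$-connected types, splits $A$ into such types, and reassembles the results.
The second introduces a higher inductive type, shows that it is $\trunc n A$, and transforms its universal property into the desired one.
Both start from the case $n \equiv -1$, which is due to Kraus, Escard\'o, Coquand and Altenkirch~\cite[Sec.~5]{KECA}.
That case has a very direct argument: the image of a weakly constant function into a set is a proposition, so one can eliminate into the image.

In this note, we show that the direct argument works at every level if the image is replaced by the $n$-image
\[
 \im_n(f) \defeq \sm{b:B} \trunc n {\sm{a:A} f(a) = b}.
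\]
Passing through an intermediate $n$-type is described in~\cite{CKV} as the customary ad hoc way around the restriction on the recursion principle.
Our observation is that, for an $(n+1)$-type $B$, this single choice succeeds whenever any choice does.

The ingredients are known.
The $n$-image is defined in~\cite[Def.~7.6.3]{HoTTbook}, and topologists know it as a stage of the Moore--Postnikov tower.
Buchholtz and Rijke~\cite[Sec.~4]{BR} show, for homomorphisms of higher groups, that the loop space of an image is an image of the looped map.
Our Lemma~\ref{lem:paths} is the unpointed form of this fact, proved here by a direct calculation.
What we add is its use to reduce the general theorem to the argument of~\cite{KECA}.
We are not aware of an earlier proof of the theorem along these lines.

\smallskip
\textbf{Outline.}
Section~\ref{sec:statement} fixes notation, states the theorem and looks at its two lowest cases.
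Section~\ref{sec:proof} contains the complete proof, including the case $n \equiv -1$.
Section~\ref{sec:comparison} compares it with other arguments.

\smallskip
\textbf{Setting.}
We work in the type theory of~\cite{HoTTbook}, with univalence and truncations but no other higher inductive types.
We write $p_*$ for transport and $\fib_f(b) \defeq \sm{a:A} f(a) = b$ for fibres.
We freely use function extensionality and the basic properties of $n$-types~\cite[Chap.~7.1]{HoTTbook}: they are cumulative, they are closed under $\Pi$ and under equivalence, and being an $n$-type is a proposition.
Beyond these, we need only the following facts.
\begin{enumerate}[label=(F\arabic*)]
 \item\label{F:sigma}
 \emph{Paths between pairs} \cite[Thm.~2.7.2, Lem.~4.2.5]{HoTTbook}.
 In a $\Sigma$-type and in a fibre of $f$, respectively,
 \begin{align*}
  \big((x,u) = (y,v)\big) &\;\simeq\; \sm{p : x = y} p_*(u) = v, \\
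  \big((a,p) = (a',p')\big) &\;\simeq\; \sm{q : a = a'} \ap_f(q) \ct p' = p.
 \end{align*}
 \item\label{F:ind}
 \emph{Truncation induction} \cite[Thm.~7.3.2]{HoTTbook}.
 If $P$ is a family of $n$-types over $\trunc n X$, any $s : \prd{x:X} P(\bproj x)$ yields a section $s'$ of $P$ with $s'(\bproj x) = s(x)$ for all $x$.
 \item\label{F:path}
 \emph{Paths in truncations} \cite[Thm.~7.3.12]{HoTTbook}.
 For $n \geq 0$ and $x,y:X$,
 \[
  \big(\bproj x =_{\trunc n X} \bproj y\big) \;\simeq\; \trunc{n-1}{x = y}.
 \]
\end{enumerate}

\section{The Theorem and Its Lowest Cases}\label{sec:statement}

For $f : A \to B$ and $a,a' : A$, we write
\[
 f_{a,a'} : (a = a') \to (f(a) = f(a'))
\]
for $\ap_f$ with its endpoints made explicit.
The iterated loop spaces, and the maps $\ap^k_{f,a} : \Omega^k(A,a) \to \Omega^k(B,f(a))$ between their underlying types, are given by\footnote{Thus we iterate the operation $L(A,B,f,a) \defeq (a=a,\ f(a)=f(a),\ f_{a,a},\ \refl_a)$ on quadruples. Since $L^k \circ L = L \circ L^k$, it does not matter on which side the iteration is unfolded.}
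\begin{align*}
 \Omega^0(A,a) &\defeq (A,a), & \Omega^{k+1}(A,a) &\defeq \Omega^k(a = a, \refl_a), \\
 \ap^0_{f,a} &\defeq f, & \ap^{k+1}_{f,a} &\defeq \ap^k_{f_{a,a},\,\refl_a}.
\end{align*}
For a function $g$ from a type $X$ to a pointed type $(Y,y)$, let $\isNull(g) \defeq \prd{x:X} y = g(x)$.
As $f_{a,a}(\refl_a) \equiv \refl_{f(a)}$, the definitions give
\begin{equation}\label{eq:shift}
 \isNull\big(\ap^{k+1}_{f,a}\big) \;\equiv\; \isNull\big(\ap^k_{f_{a,a},\,\refl_a}\big).
\end{equation}

\begin{theorem}[Capriotti, Kraus and Vezzosi~\cite{CKV}]\label{thm:main}
Let $n \geq -1$, and let $f : A \to B$ be a function from an arbitrary type to an $(n+1)$-type.
The two types
\begin{gather}
 \sm{g : \trunc n A \to B} g \circ \bproj{-} = f, \label{eq:lift} \\
 \Null_n(f) \defeq \prd{a:A} \isNull\big(\ap^{n+1}_{f,a}\big) \label{eq:null}
\end{gather}
are propositions, and each implies the other.
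\end{theorem}

The type~\eqref{eq:lift} is the fibre over $f$ of composition with $\bproj{-}$.
Summing over $f$ therefore gives the other formulation in~\cite{CKV}.

\begin{corollary}
For an $(n+1)$-type $B$, composition with $\bproj{-}$ induces an equivalence
$(\trunc n A \to B) \simeq \sm{f : A \to B} \Null_n(f)$.
\end{corollary}

The two lowest cases indicate how the proof will go.

\smallskip
\textbf{The case $n \equiv -1$.}
Here $B$ is a set, and $\Null_{-1}(f)$ says that $f$ is weakly constant: $f(a) = f(a')$ for all $a,a':A$.
The image of $f$ then has at most one element.

\smallskip
\textbf{The case $n \equiv 0$.}
Here $B$ is a $1$-type, and $\Null_0(f)$ says that $f$ sends each loop to $\refl$.
By path induction, every $f_{a,a'}$ is a weakly constant function into a set, so its image is a proposition.
We will see that these images are the identity types of $\im_0(f)$, which is thus a set.

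\section{The ``Image'' Proof}\label{sec:proof}

\begin{definition}
For $n \geq -1$ and $f : A \to B$, the \emph{$n$-image} of $f$ and the map $\iota : A \to \im_n(f)$ are
\[
 \im_n(f) \defeq \sm{b:B} \trunc n {\fib_f(b)},
 \qquad
 \iota(a) \defeq \big(f(a), \bproj{(a,\refl)}\big).
\]
\end{definition}

By construction, $\fst \circ \iota \equiv f$.
The first lemma describes the points and the paths of the $n$-image, with no assumption on $A$, $B$ or $f$.

\begin{lemma}\label{lem:paths}
Let $n \geq -1$ and $f : A \to B$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item A family of propositions over $\im_n(f)$ holds everywhere if it holds at $\iota(a)$ for all $a:A$.
 \item If $n \geq 0$, then $\big(\iota(a) = \iota(a')\big) \simeq \im_{n-1}(f_{a,a'})$ for all $a,a':A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(b,t) : \im_n(f)$.
Propositions are $n$-types, so by~\ref{F:ind} we may take $t$ to be $\bproj{(a,p)}$ with $p : f(a) = b$.
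Path induction on $p$ turns $(b,t)$ into $\iota(a)$.

(b) For any $b:B$ and $p : f(a) = b$, path induction shows $p_*\bproj{(a,\refl)} = \bproj{(a,p)}$.
Hence
\begin{align*}
 \big(\iota(a) = \iota(a')\big)
 &\simeq \sm{p : f(a) = f(a')} \bproj{(a,p)} = \bproj{(a',\refl)}
   && \text{by \ref{F:sigma}} \\
 &\simeq \sm{p : f(a) = f(a')} \trunc{n-1}{(a,p) = (a',\refl)}
   && \text{by \ref{F:path}} \\
 &\simeq \sm{p : f(a) = f(a')} \trunc{n-1}{\sm{q : a = a'} \ap_f(q) = p}
   && \text{by \ref{F:sigma}},
\end{align*}
where the last step also cancels a $\refl$.
The final type is $\im_{n-1}(f_{a,a'})$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $n \geq -1$.
If $B$ is an $(n+1)$-type and $f : A \to B$ satisfies $\Null_n(f)$, then $\im_n(f)$ is an $n$-type.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $A$, $B$ and $f$ at once.
We have to show that $z = z'$ is an $(n-1)$-type for all $z,z' : \im_n(f)$.
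This claim is a proposition, so by two uses of Lemma~\ref{lem:paths}(a) it suffices to consider $\iota(a) = \iota(a')$.

Let $n \equiv -1$.
The second components of $\iota(a)$ and $\iota(a')$ lie in propositions, so by~\ref{F:sigma} the type in question is equivalent to $f(a) = f(a')$.
This is a proposition because $B$ is a set, and it is inhabited by $\Null_{-1}(f)$.
It is therefore contractible.

Let $n \geq 0$.
By Lemma~\ref{lem:paths}(b), the type in question is equivalent to $\im_{n-1}(f_{a,a'})$.
The codomain of $f_{a,a'}$ is an $n$-type, so the induction hypothesis finishes the proof once we have
\[
 \Null_{n-1}(f_{a,a'}) \;\equiv\; \prd{q : a = a'} \isNull\big(\ap^n_{f_{a,a'},\,q}\big).
\]
By path induction, we may take $(a',q)$ to be $(a,\refl_a)$.
By~\eqref{eq:shift}, what remains is the assumption $\Null_n(f)$ at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
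\emph{\eqref{eq:null} implies \eqref{eq:lift}.}
By Lemma~\ref{lem:key} and~\ref{F:ind}, the map $\iota$ extends to $\iota' : \trunc n A \to \im_n(f)$.
Put $g \defeq \fst \circ \iota'$.
Then $g(\bproj a) = \fst(\iota(a)) \equiv f(a)$ for all $a:A$.

\smallskip
\emph{\eqref{eq:lift} implies \eqref{eq:null}.}
As in~\cite{CKV}, this is functoriality of $\ap$.
In detail, any composite $X \xrightarrow{h} C \xrightarrow{g} Y$ through an $n$-type $C$ satisfies $\Null_n(g \circ h)$.
For $n \equiv -1$, apply $g$ to the path $h(x) = h(x')$.
For $n \geq 0$, the map $(g \circ h)_{x,x}$ equals $g_{h(x),h(x)} \circ h_{x,x}$, a composite through the $(n-1)$-type $h(x) = h(x)$.
It satisfies $\Null_{n-1}$ by induction, and we evaluate this at $\refl_x$ and use~\eqref{eq:shift}.

\smallskip
\emph{Both types are propositions.}
For~\eqref{eq:null}, this holds because $\Omega^{n+1}(B,f(a))$ is a set.
Now let $(g,\alpha)$ and $(h,\beta)$ be elements of~\eqref{eq:lift}, and write $\alpha_a : g(\bproj a) = f(a)$ and $\beta_a : h(\bproj a) = f(a)$ for the components of $\alpha$ and $\beta$.
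By~\ref{F:sigma} and function extensionality, a path between the two elements amounts to a family
\[
 \gamma : \prd{x : \trunc n A} g(x) = h(x)
 \qquad\text{together with}\qquad
 \prd{a:A} \gamma(\bproj a) \ct \beta_a = \alpha_a.
\]
Each $g(x) = h(x)$ is an $n$-type, so~\ref{F:ind} provides $\gamma$ with $\gamma(\bproj a) = \alpha_a \ct \beta_a^{-1}$, as required.
\end{proof}

\section{The Proofs Side by Side: Savings and Limits}\label{sec:comparison}

Both inductions in~\cite{CKV} establish that a particular map between function types is an equivalence.
The ``elementary'' proof does so for $n$-connected $A$, using~\ref{F:path} as we do.
It then needs the decomposition of $A$ into $n$-connected components, a comparison of their iterated loop spaces with those of $A$, and a chain of equivalences to combine the pieces.
The ``HIT'' proof needs a new higher inductive type with four constructors, its restricted induction principle, a generalised Hedberg argument, its universal property, and again a chain of equivalences.

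None of these steps occurs above, because our induction has a different subject.
Lemma~\ref{lem:key} only bounds the truncation level of one explicit type.
Such a bound passes along any equivalence, so we never need to know what the equivalence of Lemma~\ref{lem:paths}(b) does, not even whether it preserves base points.
The function $\trunc n A \to B$ is built once, after the induction, by ordinary recursion.
In particular, $g(\bproj a) \equiv f(a)$ holds judgmentally whenever the truncation has its judgmental computation rule.

Lemma~\ref{lem:key} can also be explained through the factorisation system used in~\cite{BR}.
The map $\iota$ is $n$-connected and $\fst$ is $n$-truncated.
Looping $n+1$ times turns them into a surjection and an embedding, and if the composite is null, the set between them is trivial.
Spelling this out requires the theory of connected and truncated maps, their behaviour under looping, and the characterisation of $n$-types by loop spaces.
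The calculation in Lemma~\ref{lem:paths} lets us do without all three.

The method stops where the theorem does.
Let $(B,b_0)$ be a pointed type which is not contractible although $\trunc{n+1}{B}$ is; for $n \equiv -1$, the circle is an example.
The map $f : \mathbf 1 \to B$ with value $b_0$ factors through $\trunc n {\mathbf 1}$.
However, each $\trunc n {b_0 = b}$ is contractible by~\ref{F:path}, so $\im_n(f) \simeq B$, which is not an $n$-type.
The question raised in~\cite{CKV} about codomains of level $n+2$ and above thus needs more than the $n$-image.

\end{document}
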